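\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\T}{\mathrm{\scriptscriptstyle T}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\pmm}{\mathrm{PMM}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}

\title{\textbf{Predictive mean matching imputation with many predictors in survey sampling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Predictive mean matching replaces a missing survey item by the value of the respondent whose fitted mean is closest. We show that the resulting estimator of the population mean is asymptotically normal with $p=o(n^{1/2})$ linear predictors, where $n$ is the sample size. This range is sharp: an explicit bias appears when $p$ is proportional to $n^{1/2}$. The limit theorem allows general noninformative designs, any sampling fraction, and heteroscedastic errors whose distribution has a continuous component. It also covers nonlinear mean functions of fixed dimension, and it corrects the variance formula of Yang and Kim (2017). The main tool is an invariance principle for weighted sums whose weights depend arbitrarily on the fitted coefficients. A consistent variance estimator is provided.
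\end{abstract}

\section*{1. Introduction}

Predictive mean matching \citep{rubin1986,little1988} is a standard treatment of item nonresponse. A regression is fitted to the respondents, and each nonrespondent receives the outcome of the respondent with the nearest fitted value. The imputed values are therefore values that were actually observed, and matching takes place in one dimension however many auxiliary variables are used. The second property makes the method attractive when there are many such variables.

Matching on the covariates themselves has been studied by \citet{chen2000}, \citet{abadie2006}, \citet{chenhan2024} and \citet{liu2026}, among others. In that setting the matches do not depend on the outcomes. For predictive mean matching, \citet{yang2017} stated a central limit theorem with a fixed number of parameters and a negligible sampling fraction. This is the result we improve; we quote the preprint, whose journal version is \citet{yang2020}. Their proof, given as a sketch, follows \citet{abadie2016} in using the method of \citet{andreou2012}, which applies to a first-step estimator rounded to a grid. The limit theorems of \citet{he2024} and \citet{ulloa2024} for propensity score matching also use fixed dimension and rounding. \citet{czerniawska2024} study predictive mean matching for data integration and decompose its variance. For two-step estimators with a \emph{differentiable} second step, \citet{cattaneo2019} found a first-order bias when the number of first-step covariates is proportional to $n^{1/2}$.

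In this article we determine how many predictors can be used in predictive mean matching. We prove asymptotic normality of the estimator, as it is computed in practice, for $p=o(n^{1/2})$, and we show that the conclusion can fail for $p\sim\kappa n^{1/2}$ with any $\kappa>0$. The sampling fraction is arbitrary. The predictive mean need not have compact support or a density bounded away from zero. Our variance agrees with that of \citet{yang2017} under equal weights and constant error variance, and an example shows that their formula is incorrect in general. In return, we require a noninformative design, a continuously distributed covariate, and errors with a continuous component.

The difficulty is that estimation error moves the fitted values by about $(p/n)^{1/2}$, while neighboring fitted values are only about $1/n$ apart. The estimated and the true mean function can thus produce almost entirely different matches. We make no attempt to follow the matches. Instead, we offset a change in one error by a small change in many others, chosen so that the fitted coefficients, and with them all the matches, stay exactly the same. This allows the errors to be replaced by normal ones. The argument combines Lindeberg's method \citep[see][]{chatterjee2006}, interpolation with a cumulant expansion \citep{lytova2009}, and the splitting of a distribution with a continuous component \citep{bally2018}. It yields a conditional central limit theorem in growing dimension; see \citet{dey2023} for results of this type given one lattice variable.

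Section 2 gives the set-up and assumptions. Section 3 contains the invariance principle, the limit theorem and its sharpness. Section 4 treats variance estimation, and Section 5 describes what remains open. The proofs are in the Appendix.

\section*{2. Basic Set-up}

The finite population $\{(d_i,x_i,y_i,\delta_i):i=1,\ldots,N\}$ consists of independent draws from a superpopulation model, which may depend on $N$. Here $d_i$ holds the design variables, $x_i$ the covariates, and $\delta_i$ indicates whether the outcome $y_i$ is observed. The target is $\mu=N^{-1}\sum_{i=1}^N y_i$. A sample $A$ of nominal size $n\le N$ is drawn with inclusion probabilities $\pi_i=\pr(i\in A\mid d_1,\ldots,d_N)$. We put $w_i=(N\pi_i)^{-1}$, and write $A_R$ and $A_M$ for the respondents and nonrespondents in $A$.

Limits are taken as $n\to\infty$. The letters $C$ and $\epsilon$ denote positive constants that do not depend on $N$, and $C$ may change from line to line. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$.

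\begin{assumption}[Response and mean models]\label{a:mar}
We have $\pr(\delta=1\mid x,d,y)=\pr(\delta=1\mid x,d)\ge\epsilon$, and $E(y\mid x,d)=m(x;\beta^*)$ for some $\beta^*\in\R^p$.
\end{assumption}

Let $\dot m=\partial m/\partial\beta$, $m_i=m(x_i;\beta^*)$, $g_i=\dot m(x_i;\beta^*)$, $e_i=y_i-m_i$ and $\sigma_i^2=\sigma^2(x_i,d_i)=\var(y_i\mid x_i,d_i)$. The estimator is computed as follows.
\begin{description}
\item[Step 1.] Obtain $\hat\beta$ from $\sum_{i\in A_R}w_i\dot m(x_i;\beta)\{y_i-m(x_i;\beta)\}=0$. For $j\in A_M$, let the donor $j(1)$ be the respondent $i$ that minimizes $|m(x_i;\hat\beta)-m(x_j;\hat\beta)|$, with ties broken by label.
\item[Step 2.] Compute $\hat\mu_\pmm=\sum_{i\in A_R}w_iy_i+\sum_{j\in A_M}w_jy_{j(1)}$.
\end{description}

\begin{assumption}[Design]\label{a:design}
(i) Given $d_1,\ldots,d_N$, the sample $A$ is independent of the other variables; (ii) $C^{-1}\le\pi_iN/n\le C$ for all $i$; (iii) with probability tending to one, $|A|\le Cn$ and the eigenvalues of $\sum_{i\in A}w_iE(g_ig_i^\T\mid d_i)$ lie in $[C^{-1},C]$.
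\end{assumption}

Joint inclusion probabilities are not otherwise restricted, so stratified, systematic and multistage designs are allowed. Part (i) ensures that the errors of the donors have mean zero. Under informative sampling, imputation can be biased \citep{berg2016}.

\begin{assumption}[Errors]\label{a:err}
Conditionally on $(x,d)$: (i) $E|e|^{2+\eta}\le C$ for a fixed $\eta\in(0,1]$; (ii) the law of $e$ dominates $\epsilon$ times Lebesgue measure on some interval of length $\epsilon$.
\end{assumption}

Part (ii) is Doeblin's condition. It permits atoms, and hence zero-inflated or heaped outcomes, but not purely discrete ones. The assumption implies $C^{-1}\le\sigma_i^2\le C$.

\begin{assumption}[Predictors]\label{a:x}
We have $x=(u,z)$, where $u$ is a scalar with a density given $(z,d)$. Let $f_j(u)$ be the joint density of $u$ and $\delta=j$ given $(z,d)$. One of the following holds.

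(a) Fixed dimension. The superpopulation model does not depend on $N$, and $\hat\beta\to\beta^*$ in probability. For $\beta$ in a ball around $\beta^*$, the function $m$ is twice continuously differentiable in $\beta$, and $m$ and these derivatives are bounded by some $\bar m(x)$ with $E\bar m(x)^4<\infty$. Moreover, $m$ is continuously differentiable in $(u,\beta)$, $\partial m/\partial u\ne0$ almost surely for each such $\beta$, and $\dot m$ and $\sigma^2$ are continuous in $u$.

(b) Growing dimension. We have $m(x;\beta)=x^\T\beta$, $u=x^\T\beta^*$ and $p^2/n\to0$. Moreover, $E|x|^4\le Cp^2$, $E(e^4\mid x,d)\le C$, and $\sigma^2$ is Lipschitz in $u$ with constant $C$. Each $f_j^{1/2}$ is absolutely continuous on $\R$, with $\int\{(f_j^{1/2})'\}^2du\le C$.
\end{assumption}

In (b), the equation $u=x^\T\beta^*$ is a normalization: a covariate with a nonzero coefficient can be replaced by $x^\T\beta^*$ without changing any fitted value. The last condition bounds a Fisher information for location. The covariates $z$ may be discrete, and may include stratum indicators and other functions of $d$.

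\section*{3. Main Result}

\subsection*{3.1 An invariance principle}

When matching uses $m(\cdot\,;\beta)$, let $K_i(\beta)=\sum_{j\in A_M:\,j(1)=i}w_j$ be the total weight donated by unit $i$. Define
\begin{gather*}
G=\sum_{i\in A_R}w_ig_ig_i^\T,\qquad M=n\sum_{i\in A_R}w_i^2\sigma_i^2g_ig_i^\T,\qquad
\gamma(\beta)=\sum_{j\in A_M}w_j(g_j-g_{j(1)}),\\
c_i(\beta)=w_i+K_i(\beta)+w_ig_i^\T G^{-1}\gamma(\beta).
\end{gather*}
The vector $\gamma(\beta)$ is the imbalance left by matching, and the $c_i(\beta)$ are the matching weights calibrated to remove it. In the linear model, $\hat\beta-\beta^*=G^{-1}\sum_{A_R}w_ig_ie_i$, and
\begin{equation}\label{eq:gap}
\sum_{j\in A_M}w_j(m_{j(1)}-m_j)=B_N(\hat\beta)+\gamma(\hat\beta)^\T(\hat\beta-\beta^*),
\end{equation}
where $B_N(\beta)=\sum_{j\in A_M}w_j\{m(x_{j(1)};\beta)-m(x_j;\beta)\}$. With $D_N=\sum_{i\in A}w_im_i-N^{-1}\sum_{i=1}^Nm_i$, this gives the exact decomposition
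\begin{equation}\label{eq:dec}
\hat\mu_\pmm-\mu=D_N+B_N(\hat\beta)+\sum_{i\in A_R}\{c_i(\hat\beta)-N^{-1}\}e_i-N^{-1}\sum_{i\notin A_R}e_i .
\end{equation}
The weights in the third term are discontinuous functions of $p$ linear statistics of the errors. The first theorem shows that such a sum behaves as it would for normal errors.

\begin{theorem}\label{t:inv}
Let $\xi_1,\ldots,\xi_r$ be independent with mean zero and variance one, each satisfying the two conditions of Assumption \ref{a:err}. Let $a_i\in\R^p$ satisfy $\sum_ia_ia_i^\T=I$, and let $\lambda:\R^p\to\R^r$ be any measurable map with $|\lambda(s)|\le1$. Put
\[
S=\sum_ia_i\xi_i,\qquad T=\sum_i\lambda_i(S)\xi_i,\qquad \alpha_i=|a_i|+\sup_s|\lambda_i(s)|,
\]
and define $(S^\circ,T^\circ)$ in the same way from independent standard normal variables. Let $F(s,t)$ be measurable and four times continuously differentiable in $t$, with $|\partial_t^kF|\le1$ for $0\le k\le4$. Then
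\[
|EF(S,T)-EF(S^\circ,T^\circ)|\le C\sum_i\alpha_i^{2+\eta}.
\]
If the fourth moments of the $\xi_i$ are bounded by a constant, the left side is also at most $C(\sum_i\alpha_i^4)^{1/2}$. The constants do not depend on $r$, $p$, $(a_i)$ or $\lambda$.
\end{theorem}

No continuity in $s$ is required of $\lambda$ or $F$. In our application the second bound is of order $(p+\log^4n)/n^{1/2}$. Doeblin's condition cannot be omitted from Theorem \ref{t:inv}. If $p=1$, $\xi_i=\pm1$ and the $a_i$ are rationally independent, then $S$ determines every $\xi_i$, and $\lambda_i(S)=r^{-1/2}\xi_i$ gives $T=r^{1/2}$.

\subsection*{3.2 Asymptotic normality}

Let $\D$ be the $\sigma$-field generated by $A$ and all the $d_i$, and let $\G$ be generated by $\D$ and all the $(x_i,\delta_i)$. Define
\[
v(\beta)=n\sum_{i\in A_R}\{c_i(\beta)-N^{-1}\}^2\sigma_i^2,\qquad
V_N^e=v(\beta^*)+\frac{n}{N^2}\sum_{i\notin A_R}\sigma_i^2 .
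\]

\begin{theorem}\label{t:clt}
Under Assumptions \ref{a:mar}--\ref{a:x}, $V_N^e=O_p(1)$ and, for every real $t$,
\begin{equation}\label{eq:cond}
E\big[\exp\{\mathrm{i}tn^{1/2}(\hat\mu_\pmm-\mu-D_N)\}\mid\G\big]-\exp(-t^2V_N^e/2)\to0
\end{equation}
in probability. If also $n^{1/2}D_N\to\N(0,V^m)$ in distribution and $V_N^e$ converges in probability to a constant $V^e$, then
\[
n^{1/2}(\hat\mu_\pmm-\mu)\to\N(0,V^m+V^e)
\]
in distribution.
\end{theorem}

The two additional conditions do not involve $\hat\beta$. The first is the usual central limit theorem for a Horvitz--Thompson estimator. The second asks that the variance have a limit, as do \citet{yang2017}.

To compare variances, suppose that $p$ is fixed and $n/N\to0$. Evaluate $K_i$ and $\gamma$ at $\beta^*$, and put $\gamma_1=n\sum_{A_R}(w_i+K_i)w_i\sigma_i^2g_i$ and $\gamma_2=\sum_Aw_ig_i$. With $\beta^*$ known, the error variance is $n\sum_{A_R}(w_i+K_i)^2\sigma_i^2$. By Theorem \ref{t:clt}, estimating $\beta^*$ adds
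\begin{equation}\label{eq:new}
2\gamma^\T G^{-1}\gamma_1+\gamma^\T G^{-1}MG^{-1}\gamma .
\end{equation}
The correction in Theorem 2 of \citet{yang2017} is the limit of
\begin{equation}\label{eq:old}
-\gamma_1^\T M^{-1}\gamma_1+\gamma_2^\T G^{-1}MG^{-1}\gamma_2 .
\end{equation}
If $nw_i\sigma_i^2$ equals a constant $\varsigma$, then $M=\varsigma G$ and $\gamma_1=\varsigma(\gamma_2-\gamma)$, and the two expressions coincide.

In general they differ. Take simple random sampling, a constant response probability $q_0$, $m(u;\beta)=\beta u$ with $\beta^*=1$, $u$ uniform on $[1,2]$, and $\sigma^2(u)=u$. Every $\beta\ne0$ gives the same matches, so the correction must vanish. Indeed $\gamma\to0$, and \eqref{eq:new} tends to zero. But \eqref{eq:old} tends to
\[
\frac1{q_0}\left\{\frac{(Eu)^2Eu^3}{(Eu^2)^2}-\frac{(Eu^2)^2}{Eu^3}\right\}=\frac1{q_0}\left(\frac{1215}{784}-\frac{196}{135}\right)>0 .
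\]

\subsection*{3.3 Sharpness of the condition on the dimension}

Consider simple random sampling without design variables, and the model
\begin{equation}\label{eq:ex}
x=(u,z)\sim\N(0,I_p),\qquad y\mid x\sim\N\{u,\sigma^2(u)\},\qquad \pr(\delta=1\mid x,y)=q(u).
\end{equation}
Suppose that $\epsilon\le q\le1-\epsilon$ and $\epsilon\le\sigma^2\le C$, and that the fixed functions $q$ and $\sigma^2$ have bounded continuous derivatives. The fitted model is $x^\T\beta$. All conditions of Assumptions \ref{a:mar}--\ref{a:err} and \ref{a:x}(b) hold, except possibly $p^2/n\to0$.

\begin{theorem}\label{t:sharp}
In model \eqref{eq:ex}, suppose that $p/n^{1/2}\to\kappa\in(0,\infty)$, and let
\[
b=\cov\{\sigma^2(u),(1/q)'(u)\mid\delta=1\}.
\]
Then $V_N^e=O_p(1)$, and \eqref{eq:cond} holds with $\exp(-t^2V_N^e/2)$ replaced by $\exp(\mathrm{i}t\kappa b-t^2V_N^e/2)$.
\end{theorem}

For example, $1/q(u)=3+\sin u$ and $\sigma^2(u)=2+\cos u$ give $b=\var(\cos u\mid\delta=1)>0$. The estimator is then off center by $bp/n$, which is of the order of its standard error, although the mean model is correct. Thus $p=o(n^{1/2})$ cannot be relaxed to $p=O(n^{1/2})$ in Theorem \ref{t:clt}. Under heteroscedasticity a respondent's residual is correlated with its own fitted value, and the fitted value determines how often that respondent is used as a donor.

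\section*{4. Replication Variance Estimation}

The naive bootstrap fails for matching estimators \citep{abadie2008}. Like \citet{otsu2017} and \citet{yang2017}, we work with the linear terms of the estimator. Here replication is needed only for $D_N$, and the matching is done once.

For values $f=(f_i)_{i\in A}$, let $\hat V_\rep(f)=\sum_k\varpi_k\{\sum_{i\in A}(w_i^{(k)}-w_i)f_i\}^2$ be a full-response replication variance estimator, with replicate weights $w_i^{(k)}$ and factors $\varpi_k\ge0$. Write $m=(m_i)$, $\hat m_i=m(x_i;\hat\beta)$ and $\hat e_i=y_i-\hat m_i$. Let $\hat c_i$ be $c_i(\hat\beta)$ with every $g_j$ replaced by $\dot m(x_j;\hat\beta)$. We propose
\[
\hat V=\hat V_\rep(\hat m)+\sum_{i\in A_R}(\hat c_i^2-2\hat c_i/N)\hat e_i^2+\hat\sigma^2/N ,
\]
where $\hat\sigma^2$ is any statistic with $nN^{-1}(\hat\sigma^2-N^{-1}\sum_{i=1}^N\sigma_i^2)=o_p(1)$. If $n/N\to0$, one may take $\hat\sigma^2=0$.

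\begin{theorem}\label{t:var}
Suppose that Assumptions \ref{a:mar}--\ref{a:x} hold, that $n\hat V_\rep(m)\to V^m$ in probability, and that $\hat V_\rep(f)\le Cn^{1/2}\sum_{i\in A}w_i^2f_i^2$ for all $f$. Then $n\hat V-V^m-V_N^e\to0$ in probability.
\end{theorem}

The delete-one jackknife satisfies the last condition even without the factor $n^{1/2}$. Under all the conditions of Theorems \ref{t:clt} and \ref{t:var}, with $V^m+V^e>0$, the usual normal interval based on $\hat\mu_\pmm$ and $\hat V$ has asymptotically correct coverage.

\section*{5. Discussion}

Our assumptions and those of \citet{yang2017} are not nested. The most desirable extension would remove Assumption \ref{a:err}(ii), so that binary and count outcomes are covered throughout the range $p=o(n^{1/2})$. We have not proved this. The example after Theorem \ref{t:inv} shows that a proof would have to use the structure of the matching rule. Designs that depend directly on the continuous covariate $u$ are also outside Theorem \ref{t:clt}, although Theorem \ref{t:inv} holds for any fixed covariates.

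Theorem \ref{t:sharp} establishes sharpness over the class of models considered. Since $b=0$ when $\sigma^2$ is constant, more predictors may be admissible under equal weights and homoscedastic errors. That case, and bias correction beyond $n^{1/2}$ predictors, are left for future work.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section*{A1 Proof for Theorem 1}

Let $\varphi$ be either the standard normal density or the density proportional to $(1-u^2)^8$ on $[-1,1]$. Let $U$ have the product density $\Phi(u)=\prod_j\varphi(u_j)$. In both cases $\varphi^{(k)}(U_j)/\varphi(U_j)$ has mean zero and finite variance for $1\le k\le4$. Hence, for any array $H$ of order $k\le4$,
\begin{equation}\label{eq:tensor}
E\Big\{\sum_{j_1,\ldots,j_k}H_{j_1\cdots j_k}\frac{\partial_{j_1}\cdots\partial_{j_k}\Phi(U)}{\Phi(U)}\Big\}^2\le C\sum_{j_1,\ldots,j_k}H_{j_1\cdots j_k}^2 .
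\end{equation}
Indeed, terms with different sets $\{j_1,\ldots,j_k\}$ are orthogonal, and each set arises from at most $k^k$ terms.

\medskip\noindent\textbf{Step 1: replacing one group of variables.}
Let $J$ and $L$ be disjoint index sets, and hold the variables outside $J\cup L$ fixed. Suppose that $\xi_j=\nu_j+\ell U_j$ for $j\in J$, with constants $\nu_j$ and a fixed $\ell>0$. Suppose also that the matrix $\mathsf A_J$ with columns $a_j$, $j\in J$, satisfies $\mathsf A_J\mathsf A_J^\T\succeq C^{-1}I$. We show that replacing $\xi_L=(\xi_i)_{i\in L}$ by standard normal variables changes $EF(S,T)$ by at most the bounds in the theorem.

For $i\in L$ put $v_i=\ell^{-1}\mathsf A_J^\T(\mathsf A_J\mathsf A_J^\T)^{-1}a_i$, and let $V$ have columns $v_i$. Then $\ell\mathsf A_Jv_i=a_i$, $\|V\|\le C$ and $|v_i|\le C|a_i|$. In terms of $U'=U+V\xi_L$, we have
\[
S=s(U'),\qquad T=t(U')+\tilde\lambda(U')^\T\xi_L,\qquad \tilde\lambda_i=\lambda_i(S)-\ell v_i^\T\lambda_J(S),
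\]
for measurable functions $s$ and $t$. Note that $|\tilde\lambda|\le C$ and $|\tilde\lambda_i|\le C\alpha_i$. The conditional expectation of $F(S,T)$ given $\xi_L=\xi$ is
\[
\Psi(\xi)=\int F\{s(u),t(u)+\tilde\lambda(u)^\T\xi\}\,\Phi(u-V\xi)\,du .
\]
The variable $\xi$ no longer enters the first argument of $F$. For $k\le4$ we may therefore differentiate:
\begin{equation}\label{eq:der}
\partial_i^k\Psi(\xi)=\sum_{l=0}^k\binom kl(-1)^l\int\tilde\lambda_i(u)^{k-l}\,(\partial_t^{k-l}F)\,(\partial_{v_i}^l\Phi)(u-V\xi)\,du,
\end{equation}
where $\partial_{v}$ is the derivative along $v$. By \eqref{eq:tensor}, $|\partial_i^k\Psi|\le C\alpha_i^k$. The remainder after the quadratic Taylor term in $\xi_i$ is thus at most $C\min(|\alpha_i\xi_i|^2,|\alpha_i\xi_i|^3)\le C|\alpha_i\xi_i|^{2+\eta}$. Replacing the $\xi_i$ one at a time gives the first bound.

For the second bound, let $Z$ be an independent standard normal vector, $\xi(\theta)=\theta^{1/2}\xi_L+(1-\theta)^{1/2}Z$, and $\mu_{3i}=E\xi_i^3$. Taylor's formula gives
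\[
E\{\xi_if(\xi_i)\}=Ef'(\xi_i)+\tfrac12\mu_{3i}Ef''(\xi_i)+O(\sup|f'''|).
\]
Together with Gaussian integration by parts, this yields
\[
\frac{d}{d\theta}E\Psi\{\xi(\theta)\}=\frac{\theta^{1/2}}4E\sum_{i\in L}\mu_{3i}\partial_i^3\Psi\{\xi(\theta)\}+O\Big(\sum_i\alpha_i^4\Big).
\]
Insert \eqref{eq:der} with $k=3$ and sum over $i$ for each $l$. For $l\le2$, apply the Cauchy--Schwarz inequality in $i$ to split off one factor $\tilde\lambda_i$. By \eqref{eq:tensor}, the sum is at most $C(\sum_i\alpha_i^{4-2l}|v_i|^{2l})^{1/2}\le C(\sum_i\alpha_i^4)^{1/2}$. For $l=3$, apply \eqref{eq:tensor} to $H=\sum_i\mu_{3i}v_i\otimes v_i\otimes v_i$. Its sum of squares is
\[
\sum_{i,j}\mu_{3i}\mu_{3j}(v_i^\T v_j)^3\le C\sum_{i,j}|v_i|^2(v_i^\T v_j)^2\le C\|V\|^2\sum_i|v_i|^4\le C\sum_i\alpha_i^4 .
\]
We may assume $\sum_i\alpha_i^4\le1$, since the bound is trivial otherwise. Integration over $\theta$ gives the second bound.

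\medskip\noindent\textbf{Step 2: finding the group $J$.}
Put $\rho=\sum_i|a_i|^4$. As $|a_i|\le1$, both bounds of the theorem are trivial if $\rho>1/16$. If $\rho\le1/16$, both are at least $\rho$. For independent Bernoulli$(\epsilon_0)$ variables $\chi_i$ and any range of summation,
\begin{equation}\label{eq:thin}
E\Big\|\sum_i(\chi_i-\epsilon_0)a_ia_i^\T\Big\|_F^2\le\epsilon_0(1-\epsilon_0)\rho .
\end{equation}
Taking $\epsilon_0=1/2$ shows that the indices can be partitioned into $L_1$ and $L_2$ with $\sum_{L_k}a_ia_i^\T\succeq I/4$ for $k=1,2$. By Doeblin's condition, for $\ell=\epsilon/2$ and a small constant $\epsilon_0$ we can write
\begin{equation}\label{eq:split}
\xi_j=\chi_j(\nu_j+\ell U_j)+(1-\chi_j)W_j ,
\end{equation}
where all the $\chi_j,U_j,W_j$ are independent and $U_j$ has the compactly supported density $\varphi$.

Condition on $(\chi_j,W_j)_{j\in L_1}$, and let $J=\{j\in L_1:\chi_j=1\}$. By \eqref{eq:thin}, $\mathsf A_J\mathsf A_J^\T\succeq\epsilon_0I/8$ except with probability $C\rho$. Step 1 then replaces the variables in $L_2$ by normal ones. A second use of Step 1, with $J=L_2$ and normal $\varphi$, replaces those in $L_1$. \hfill$\square$

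\section*{A2 Two lemmas}

\begin{lemma}\label{l:match}
Let $(t_i,\zeta_i,\delta_i)$, $i\in A$, be independent, where $t_i$ is a scalar with an atomless law, $\zeta_i$ is a vector, and $\pr(\delta_i=1\mid t_i,\zeta_i)\ge\epsilon$. Match on the $t_i$, with fixed weights $0<w_i\le C/n$; sums over matches are zero if there is no respondent. Let $Y=n^{-1}\sum_{i\in A_R}\phi_i(nK_i)\zeta_i$, where $|\phi_i(k)|\le C(1+k)^2$.

(i) Given all the $(t_i,\zeta_i)$, we have $\pr(nK_i>k)\le Ce^{-k/C}$ and $E\sum_{j\in A_M}w_j|t_{j(1)}-t_j|\le Cn^{-1}\max_i|t_i|$.

(ii) $E|Y-EY|^2\le Cn^{-2}\sum_iE|\zeta_i|^2$.

(iii) Let $Y'$ be the same statistic for a second family $(t_i',\zeta_i',\delta_i')$ satisfying these conditions, and let $H_i$ be the Hellinger distance between the laws of the $i$th triples. Then
\[
|EY-EY'|^2\le C\Big\|n^{-1}\sum_iE(\zeta_i\zeta_i^\T+\zeta_i'\zeta_i'^\T)\Big\|\;n^{-1}\sum_iH_i^2 .
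\]
\end{lemma}

\noindent\emph{Proof.} Ties have probability zero, and we may take $\epsilon\le1/2$. Condition on all the $(t_i,\zeta_i)$, and order the units by $t_i$. Any $k$ given units are all nonrespondents with probability at most $(1-\epsilon)^k$. The recipients of a donor lie in the two runs of nonrespondents adjacent to it. Likewise, the gap between two consecutive $t_i$ is crossed only by matches that start in the runs adjacent to that gap, and their expected number is at most $2/\epsilon$. This proves (i).

For (ii), the Efron--Stein inequality \citep[Theorem 3.1]{boucheron2013} gives $E|Y-EY|^2\le\sum_lE|Y-Y_{-l}|^2$, where $Y_{-l}$ is computed without unit $l$. Deleting $l$ affects only the terms of $l$ and of the nearest respondents $l^-$ and $l^+$ on either side. Let $L_l$ count the units from the second respondent to the left of $l$ to the second on its right, stopping at the ends of the sample. For the three affected terms, $nK_i\le CL_l$ both before and after deletion, and $L_l$ has a geometric tail. If $r_i$ is the rank of $t_i$, then $i\in\{l,l^-,l^+\}$ has conditional probability at most $(1-\epsilon)^{|r_i-r_l|-1}$. By the Cauchy--Schwarz inequality,
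\[
E|Y-Y_{-l}|^2\le Cn^{-2}E\sum_i|\zeta_i|^2(1-\epsilon)^{|r_i-r_l|/2}.
\]
Summing over $l$ proves (ii).

For (iii) we use the Cram\'er--Rao argument. Let $p_i$ and $p_i'$ be densities of the two $i$th triples, and draw the triples independently from $p_i^\theta=(1-\theta)p_i+\theta p_i'$. These laws satisfy the conditions of the lemma. For a unit vector $a$,
\[
\frac{d}{d\theta}E_\theta(a^\T Y)=\cov_\theta\Big(a^\T Y,\ \sum_i\frac{p_i'-p_i}{p_i^\theta}\Big),\qquad
\int\frac{(p_i'-p_i)^2}{p_i^\theta}\le\frac{CH_i^2}{\min(\theta,1-\theta)} .
\]
Apply the Cauchy--Schwarz inequality, bound $\var_\theta(a^\T Y)$ by (ii), and integrate over $\theta$. \hfill$\square$

\begin{lemma}\label{l:tv}
Let $S$ have a continuously differentiable density $f$ on $\R^p$, with $p$ fixed. Let $h$ be continuously differentiable on a ball $\mathcal B$, with $|h(s)-s|+\|h'(s)-I\|\le\tau\le1/2$ there. The total variation distance between the laws of $S$ and of any $S'$ is at most
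\[
C\tau\Big(1+\int|\nabla f|\Big)+\pr\{S\notin\mathcal B\text{ or }S'\ne h(S)\}.
\]
\end{lemma}

\noindent\emph{Proof.} The maps $s\mapsto(1-\theta)s+\theta h(s)$, $0\le\theta\le1$, are injective on $\mathcal B$, with Jacobian determinants that are $1+O(\tau)$ and at least $2^{-p}$. Integrating $\nabla f$ along them gives $\int_{\mathcal B}|f-(f\circ h)\det h'|\le C\tau(1+\int|\nabla f|)$. A change of variables now shows that $\pr\{S\in\mathcal B,h(S)\in E\}$ exceeds $\pr(S\in E)$ by at most this amount, for every Borel set $E$. \hfill$\square$

\section*{A3 Proof for Theorem 2}

\textbf{Step 1: a reference law.}
For nonnegative $\psi$, Assumption \ref{a:design}(i) gives
\begin{equation}\label{eq:ht}
E\sum_{i\in A}w_i\psi(x_i,d_i)=E\psi(x,d).
\end{equation}
Given $\D$, the units are independent. We work on the event in Assumption \ref{a:design}(iii), where $\bar G=E(G\mid\D)$ and $\bar M=E(M\mid\D)$ have eigenvalues in $[C^{-1},C]$. In both cases of Assumption \ref{a:x}, $E|g_i|^4\le Cp^2$. By \eqref{eq:ht} and a variance calculation,
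\begin{equation}\label{eq:gram}
\|G-\bar G\|_F+\|M-\bar M\|_F=O_p(p/n^{1/2}),
\end{equation}
and the same bound holds for $\sum_Aw_ig_ig_i^\T$ about its conditional mean. We may therefore assume that these three random matrices have eigenvalues in $[C^{-1},C]$.

For $i\in A_R$ put $\xi_i=e_i/\sigma_i$ and $a_i=n^{1/2}M^{-1/2}w_i\sigma_ig_i$. Then $\sum a_ia_i^\T=I$ and $\sum|a_i|^4=O_p(p^2/n)$. In case (a), also $\sum|a_i|^{2+\eta}\le p\max|a_i|^\eta=o_p(1)$. Define
\[
S=\sum_{i\in A_R}a_i\xi_i,\qquad \beta(s)=\beta^*+n^{-1/2}G^{-1}M^{1/2}s,\qquad\tilde\beta=\beta(S),\qquad\Delta=\tilde\beta-\beta^*.
\]
In case (b), $\tilde\beta=\hat\beta$.

We consider three joint laws of $\G$ and $\Delta$, all with the same marginal on $\G$. The first is the true law. The second is obtained by making the $\xi_i$ standard normal. Under the third, the \emph{reference law}, $\Delta$ given $\G$ is $\N(0,\bar G^{-1}\bar M\bar G^{-1}/n)$, so that $\Delta$ is independent of the covariates and response indicators given $\D$.

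Theorem \ref{t:inv}, applied given $\G$ with $\lambda=0$, shows that the total variation distance between the first two laws tends to zero. Given $\G$, the Kullback--Leibler divergence of the second from the third is at most
\begin{equation}\label{eq:kl}
C\|G^{-1}MG^{-1}-\bar G^{-1}\bar M\bar G^{-1}\|_F^2=O_p(p^2/n).
\end{equation}
By Pinsker's inequality, all three laws are asymptotically equal in total variation. Any statement in probability about $\G$ and $\Delta$ may thus be proved under the reference law.

\medskip\noindent\textbf{Step 2: stability of three sums.}
Work under the reference law and condition on $(\D,\Delta)$. Note that $|\Delta|^2=O_p(p/n)$. For $\beta\in\{\beta^*,\tilde\beta\}$, the values $m(x_i;\beta)$ have atomless laws by Assumption \ref{a:x}, at least when $\Delta$ is small. By \eqref{eq:ht} and the fourth moment conditions, $\max_A|m(x_i;\beta)|=o_p(n^{1/2})$. Lemma \ref{l:match}(i) gives
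\begin{equation}\label{eq:basic}
\pr\{\max_inK_i(\beta)>\log^2n\}\to0,\qquad n\sum_iK_i(\beta)^2=O_p(1),\qquad n^{1/2}B_N(\beta)=o_p(1).
\end{equation}
With sums over $A_R$, define
\[
Y_1(\beta)=\sum K_i(\beta)g_i,\quad Y_2(\beta)=\sum K_i(\beta)nw_i\sigma_i^2g_i,\quad Y_3(\beta)=n\sum\{w_i-N^{-1}+K_i(\beta)\}^2\sigma_i^2 .
\]
We claim that the differences $R_k=Y_k(\tilde\beta)-Y_k(\beta^*)$ satisfy
\begin{equation}\label{eq:stab}
|R_k|=o_p(1)\ \text{ in case (a)},\qquad |R_k|=O_p\{(p/n)^{1/2}\}\ \text{ in case (b)}.
\end{equation}

Each $Y_k$ has the form in Lemma \ref{l:match}, with $\zeta_i=\zeta(x_i,d_i)$ equal to $g_i$, $\sigma_i^2g_i$ or $\sigma_i^2$. We take a version of $\sigma^2$ that is bounded for all $u$. In each case below, we construct scores $t_i$ that give the same matches as $\tilde\beta$, together with shifted covariates $\tilde x_i$, both functions of $x_i$. Let $\tilde Y_k$ be $Y_k(\tilde\beta)$ with $\zeta_i$ replaced by $\tilde\zeta_i=\zeta(\tilde x_i,d_i)$. Let $H_i$ be the Hellinger distance between the conditional laws of $(t_i,\tilde x_i,\delta_i)$ and $(m_i,x_i,\delta_i)$. The constructions will satisfy $\|n^{-1}\sum_AE\tilde\zeta_i\tilde\zeta_i^\T\|\le C$. The same bound holds for $\zeta_i$, by Assumption \ref{a:design}. Parts (ii) and (iii) of Lemma \ref{l:match} then give
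\begin{equation}\label{eq:hell}
|\tilde Y_k-Y_k(\beta^*)|^2=O_p\Big(\frac pn+\frac1n\sum_{i\in A}H_i^2\Big).
\end{equation}
It remains to bound the $H_i$ and $Y_k(\tilde\beta)-\tilde Y_k$.

\emph{Case (b).} Write $\Delta=(\Delta_u,\Delta_z)$; we may assume $|\Delta|\le1/2$. Put $s_i=\Delta_z^\T z_i/(1+\Delta_u)$, $t_i=u_i+s_i$ and $\tilde x_i=(t_i,z_i)$. Since $x_i^\T\tilde\beta=(1+\Delta_u)t_i$, these scores give the required matches. The Fisher information bound gives $H_i^2\le CEs_i^2$, and $n^{-1}\sum_AEs_i^2\le C|\Delta|^2$. For a unit vector $a$, the Lipschitz condition gives $|a^\T(\tilde\zeta_i-\zeta_i)|\le C|s_i|(1+|a^\T x_i|)$, with the term $a^\T x_i$ absent when $k=3$. Also $|a^\T\tilde\zeta_i|\le C(1+|a^\T x_i|+|s_i|)$ in the same sense, which gives the required second moment bound. By the Cauchy--Schwarz inequality and Lemma \ref{l:match}(i),
\[
|Y_k(\tilde\beta)-\tilde Y_k|^2\le C\Big(1+\Big\|\sum_Aw_ix_ix_i^\T\Big\|\Big)\,\frac1n\sum_A\{1+nK_i(\tilde\beta)\}^4s_i^2=O_p(|\Delta|^2).
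\]
With \eqref{eq:hell}, this proves \eqref{eq:stab}.

\emph{Case (a).} For $\beta$ near $\beta^*$, put $t=m(x;\beta)$ and $\tilde x=(\tilde u,z)$, where $\tilde u$ is the solution of $m(\tilde u,z;\beta^*)=t$ nearest to $u$. Put $\tilde x=x$ if there is no such solution, or if $|\dot m(\tilde x;\beta^*)-\dot m(x;\beta^*)|>1$. Then $|\tilde\zeta|\le C\{1+|\dot m(x;\beta^*)|\}$.

Fix $(z,d)$. The points $u$ at which $\partial m(x;\beta^*)/\partial u\ne0$ form an open set of probability one. Near each of them, the implicit function theorem shows that $u\mapsto\tilde u$ tends to the identity in $C^1$ as $\beta\to\beta^*$. Approximate $f_0$ and $f_1$ in $L^1$ by finite sums of smooth nonnegative functions supported in such neighborhoods. By Lemma \ref{l:tv}, the law of $(t,\tilde x,\delta)$ converges in total variation to that of $(m(x;\beta^*),x,\delta)$. Also $\tilde\zeta\to\zeta$ almost surely.

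Now take $\beta=\tilde\beta$. As $p$ is fixed, the reference density of $\Delta$ is at most $C$ times the density of $\N(0,CI/n)$, which does not depend on $\D$. Dominated convergence and \eqref{eq:ht} give $n^{-1}\sum_AH_i^2=o_p(1)$ and $n^{-1}\sum_AE|\tilde\zeta_i-\zeta_i|=o_p(1)$. By Lemma \ref{l:match}(i), the latter implies $Y_k(\tilde\beta)-\tilde Y_k=o_p(1)$. This completes the proof of \eqref{eq:stab}.

\medskip\noindent\textbf{Step 3: the weighted sum of errors.}
Let
\[
T=n^{1/2}\sum_{i\in A_R}\{c_i(\tilde\beta)-N^{-1}\}e_i,\qquad
\Gamma(\beta)=n^{1/2}\sum_{i\in A_R}\{c_i(\beta)-N^{-1}\}\sigma_ia_i .
\]
The eigenvalue bounds show that $|Y_1|$, $|Y_2|$ and $|\gamma|$ are at most $C(1+n\sum K_i^2)^{1/2}$. Since $\gamma=\sum_{A_M}w_jg_j-Y_1$, direct expansion gives
\begin{gather}
v=Y_3+2\gamma^\T G^{-1}\Big\{Y_2+\sum_{A_R}(w_i-N^{-1})nw_i\sigma_i^2g_i\Big\}+\gamma^\T G^{-1}MG^{-1}\gamma,\nonumber\\
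\Gamma(\tilde\beta)-\Gamma(\beta^*)=M^{-1/2}R_2-M^{1/2}G^{-1}R_1 .\label{eq:Gam}
\end{gather}
We have $|\Gamma|^2\le v$ and $|S|=O_p(p^{1/2})$. Hence \eqref{eq:basic} and \eqref{eq:stab} yield
\begin{gather}
v(\beta^*)=O_p(1),\qquad v(\tilde\beta)-v(\beta^*)=o_p(1),\qquad|\Gamma(\tilde\beta)-\Gamma(\beta^*)|=o_p(1),\label{eq:vstab}\\
\{\Gamma(\tilde\beta)-\Gamma(\beta^*)\}^\T S=o_p(1).\label{eq:drift}
\end{gather}
In case (b), the left side of \eqref{eq:drift} is $O_p(p/n^{1/2})$.

Suppose first that the errors are normal. Given $(\G,S)$, the variable $T$ is then exactly normal, with mean $\Gamma(\tilde\beta)^\T S$ and variance $v(\tilde\beta)-|\Gamma(\tilde\beta)|^2$. By \eqref{eq:vstab} and \eqref{eq:drift}, we may replace $\tilde\beta$ by $\beta^*$ in these two expressions. Integrating over $S\sim\N(0,I)$ gives
\begin{equation}\label{eq:cf}
E(e^{\mathrm itT}\mid\G)-\exp\{-t^2v(\beta^*)/2\}=o_p(1).
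\end{equation}

For general errors, fix $L>0$. Let $\lambda_i(s)=n^{1/2}\sigma_i[c_i\{\beta(s)\}-N^{-1}]$ if the matches at $\beta(s)$ are defined and satisfy $\max nK_i\le\log^2n$ and $n\sum K_i^2\le L$. Let $\lambda(s)=0$ otherwise. Then
\[
|\lambda(s)|\le C_L,\qquad\alpha_i\le C_L(|a_i|+n^{-1/2}\log^2n).
\]
After rescaling by constants, Theorem \ref{t:inv} applies given $\G$ to the real and imaginary parts of $e^{\mathrm itT}$. Its first bound tends to zero in case (a), and its second in case (b). By \eqref{eq:basic} and Step 1, under either error law the limiting probability that $T\ne\lambda(S)^\T\xi$ is arbitrarily small for large $L$. So \eqref{eq:cf} holds for the true errors.

The errors outside $A_R$ are independent of $T$ given $\G$, and Lyapunov's theorem applies to $n^{1/2}N^{-1}\sum_{i\notin A_R}e_i$. In case (b), \eqref{eq:dec}, \eqref{eq:basic} and \eqref{eq:cf} therefore prove \eqref{eq:cond}.

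\medskip\noindent\textbf{Step 4: the nonlinear first step in case (a).}
We construct a small modification $\xi'$ of $\xi$, with nearly the same law, for which the linear estimator $\tilde\beta$ equals $\hat\beta$ exactly.

Use the splitting \eqref{eq:split} on $A_R$, with $J=\{j:\chi_j=1\}$. By \eqref{eq:thin}, we may assume $\mathsf A_J\mathsf A_J^\T\succeq C^{-1}I$. Let $V$ be $\mathsf A_J^\T(\mathsf A_J\mathsf A_J^\T)^{-1}$, padded with zero rows outside $J$, and write $\xi=\xi^\perp+VS$. Then $\|V\|\le C$ and $\sum a_i\xi_i^\perp=0$. Given $(\G,\chi,\xi^\perp)$, the vector $S$ has a density $f$ proportional to the restriction of $\Phi$ to an affine subspace. By \eqref{eq:tensor},
\[
E\int|\nabla f|=\ell^{-1}E|V^\T\nabla\Phi(U)/\Phi(U)|\le C .
\]

With $\xi^\perp$ held fixed, the normalized estimating function is
\[
\Psi(h,s)=n^{1/2}M^{-1/2}\sum_{i\in A_R}w_i\dot m\{x_i;\beta(h)\}\big[\sigma_i(\xi^\perp+Vs)_i+m_i-m\{x_i;\beta(h)\}\big].
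\]
It satisfies $\Psi(0,s)=s$. The envelope $\bar m$ and the Cauchy--Schwarz inequality give $\partial_s\Psi=I+O_p(n^{-1/2})$, uniformly for bounded $h$. Next, let $\ddot m$ be the second derivative in $\beta$. We have $\sum w_i\ddot m(x_i;\beta^*)e_i=O_p(n^{-1/2})$. By \eqref{eq:ht} and dominated convergence, it follows that $\sum w_i\ddot m(x_i;\beta)e_i=o_p(1)$ and $\sum w_i\dot m(x_i;\beta)\dot m(x_i;\beta)^\T=G+o_p(1)$, uniformly on any sequence of balls shrinking to $\beta^*$. The remaining terms of $\partial_h\Psi$ are $O_p(n^{-1/2}|s-S|+|\beta(h)-\beta^*|)$. Thus $\partial_h\Psi=-I+o_p(1)$, uniformly for bounded $s$ and for $\beta(h)$ in such balls.

Fix $L$. By the implicit function theorem, with probability tending to one, $\Psi(\cdot,s)$ has for each $|s|\le L$ a unique root $h(s)$ with $|h(s)|\le2L$, and $h(s)-s\to0$ in $C^1$ in probability. Define $S'$ by $\hat\beta=\beta(S')$. Since $\hat\beta$ is consistent and the root is unique in a shrinking ball, $S'=h(S)$ on $\{|S|\le L\}$, outside an event of vanishing probability. Put $\xi'=\xi^\perp+VS'$ and $e_i'=\sigma_i\xi_i'$. Apply Lemma \ref{l:tv} given $(\G,\chi,\xi^\perp)$, and let $L\to\infty$. We conclude that the joint law of $\G$ and $\xi'$ is asymptotically equal in total variation to that of $\G$ and $\xi$. Moreover,
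\begin{equation}\label{eq:mod}
|e'-e|=o_p(1),\qquad\hat\beta-\beta^*=G^{-1}\sum_{i\in A_R}w_ig_ie_i' .
\end{equation}

In particular, \eqref{eq:basic} holds at $\hat\beta$. By Taylor's formula, \eqref{eq:gap} holds up to a remainder of order
\[
|\hat\beta-\beta^*|^2\sum_A\{w_i+K_i(\hat\beta)\}\bar m(x_i)=O_p(n^{-1}).
\]
By \eqref{eq:mod} and the Cauchy--Schwarz inequality, \eqref{eq:dec} then holds up to $o_p(n^{-1/2})$, with $e_i'$ in place of $e_i$ for $i\in A_R$. Step 3 applies to $e'$, which does not involve the errors outside $A_R$. This proves \eqref{eq:cond} in case (a).

Finally, $D_N$ is $\G$-measurable. Multiplying \eqref{eq:cond} by $\exp(\mathrm itn^{1/2}D_N)$ and taking expectations gives the last assertion. \hfill$\square$

\section*{A4 Proof for Theorem 3}

Here $w_i=1/n$. Put $\bar q=Eq(u)$ and $\bar\sigma^2=E\{\sigma^2(u)\mid\delta=1\}$. The matrices $\bar G$ and $\bar M$ are diagonal, with $z$-blocks $\bar qI$ and $\bar q\bar\sigma^2I$. The sample second moment matrix of $n$ independent sub-Gaussian vectors in $\R^p$, $p\le n$, is within $O_p\{(p/n)^{1/2}\}$ of its mean in operator norm \citep[Section 4.7]{vershynin2018}. Hence $\|G-\bar G\|+\|M-\bar M\|=o_p(1)$, and the eigenvalue bounds in Step 1 of Section A3 remain valid.

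The divergence \eqref{eq:kl} is now $O_p(1)$. For any event $E$, the Kullback--Leibler divergence of a law $P$ from a law $Q$ is at least $P(E)\log\{1/Q(E)\}-\log2$. Applying this given $\G$ shows that events of vanishing probability under the reference law have vanishing probability under the true law. We may therefore still work under the reference law.

Step 2 of Section A3 applies as before, now with $\max_A|x_i^\T\beta|=O_p\{(\log n)^{1/2}\}$. So \eqref{eq:basic}, \eqref{eq:stab} and \eqref{eq:vstab} hold. As the errors are normal, the argument for \eqref{eq:cf} shows that it suffices to prove
\begin{equation}\label{eq:goal}
\{\Gamma(\hat\beta)-\Gamma(\beta^*)\}^\T S=\kappa b+o_p(1).
\end{equation}

By \eqref{eq:Gam}, the left side is $n^{1/2}(R_2^\T M^{-1}G-R_1^\T)\Delta$. Since $n^{1/2}|R_k||\Delta|=O_p(p/n^{1/2})=O_p(1)$, we may replace $M^{-1}G$ by $\bar M^{-1}\bar G$. The coordinate $\Delta_u=O_p(n^{-1/2})$ contributes $o_p(1)$. With $s_i$ as in Step 2 and $\psi(u)=\sigma^2(u)/\bar\sigma^2-1$, the left side of \eqref{eq:goal} thus equals
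\[
(1+\Delta_u)\,n^{1/2}\sum_{i\in A_R}\{K_i(\hat\beta)-K_i(\beta^*)\}\zeta_i+o_p(1),\qquad\zeta_i=\psi(u_i)s_i .
\]
Given $\Delta$, the $s_i$ are independent $\N(0,\omega)$ variables, independent of the $(u_i,\delta_i)$. Here
\[
\omega=|\Delta_z|^2/(1+\Delta_u)^2,\qquad n^{1/2}\omega\to\kappa\bar\sigma^2/\bar q\quad\text{in probability}.
\]
By Lemma \ref{l:match}(ii), the sums $\sum K_i(\hat\beta)\zeta_i$ and $\sum K_i(\beta^*)\zeta_i$ have variance $O(\omega/n)=o_p(1/n)$. The second has mean zero. It remains to find the mean of the first.

Let $t=u+s$, $q_\omega(t)=E\{q(u)\mid t\}$, and
\[
\bar\zeta(t)=E(\zeta\mid t,\delta=1)=E\{q(u)\psi(u)s\mid t\}/q_\omega(t).
\]
Given $t$, the variable $u$ is $\N\{t/(1+\omega),\omega/(1+\omega)\}$. Hence $|\bar\zeta'(t)|\le C(1+|t|)$ for $\omega\le1$. Also $q_\omega\to q$ and $q_\omega'\to q'$ boundedly and locally uniformly as $\omega\to0$. Conditioning on all the $(t_i,\delta_i)$ and using Lemma \ref{l:match}(i), we obtain
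\[
E\sum_{i\in A_R}K_i(\hat\beta)\zeta_i=E\,\frac1n\sum_{j\in A_M}\bar\zeta(t_{j(1)})=E\{(1-\delta)\bar\zeta(t)\}+O(n^{-1}\log n).
\]
The event that there is no respondent contributes an exponentially small amount. Gaussian integration by parts in $s$ gives
\begin{align*}
E\{(1-\delta)\bar\zeta(t)\}&=E\big[\{1/q_\omega(u+s)-1\}\,q(u)\psi(u)s\big]\\
&=\omega E\{q(u)\psi(u)(1/q_\omega)'(u+s)\}=\omega\{\bar qb/\bar\sigma^2+o(1)\}.
\end{align*}
Multiplying by $n^{1/2}$ proves \eqref{eq:goal}. \hfill$\square$

\section*{A5 Proof for Theorem 4}

We have $\sum_Aw_i(\hat m_i-m_i)^2=O_p(p/n)$, so $n\hat V_\rep(\hat m-m)=O_p(p/n^{1/2})=o_p(1)$. Since $\hat V_\rep^{1/2}$ is a seminorm, $n\hat V_\rep(\hat m)\to V^m$ in probability.

Next, $\max_A|\hat m_i-m_i|=o_p(1)$. In case (a) this follows from the envelope. In case (b) it follows from
\[
\sum_AE\{(x_i^\T\Delta)^4\mid\G\}\le Cn^{-2}\sum_A|x_i|^4=O_p(p^2/n).
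\]
The law of large numbers then gives $nN^{-2}\sum_{A_R}(\hat e_i^2-\sigma_i^2)=o_p(1)$. As $\hat c_i^2-2\hat c_i/N=(\hat c_i-N^{-1})^2-N^{-2}$, it suffices to show that
\[
n\sum_{i\in A_R}(\hat c_i-N^{-1})^2\hat e_i^2=v(\beta^*)+o_p(1).
\]
In case (b), $\hat c_i=c_i(\hat\beta)$. In case (a), $|\hat c_i-c_i(\hat\beta)|\le o_p(1)w_i\bar m(x_i)$ uniformly in $i$. Using also \eqref{eq:mod} and the truncation in Step 3 of Section A3, we are reduced to showing that $Z=\sum\lambda_i(S)^2\xi_i^2$ equals $v(\beta^*)+o_p(1)$, as first $n$ and then $L$ tends to infinity.

Suppose first that the $\xi_i$ are normal. Write $\xi_i=a_i^\T S+(P\xi)_i$, where $P$ is an orthogonal projection with $P_{ii}=1-|a_i|^2$, and $P\xi$ is independent of $S$ given $\G$. We have $\max|a_i^\T S|=o_p(1)$, because $\sum E\{(a_i^\T S)^4\mid\G\}=3\sum|a_i|^4$. Given $(\G,S)$, the sum $\sum\lambda_i^2(P\xi)_i^2$ has mean $\sum\lambda_i^2(1-|a_i|^2)$ and variance
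\[
2\sum_{i,j}\lambda_i^2\lambda_j^2P_{ij}^2\le2\sum_i\alpha_i^4=o_p(1).
\]
Hence $Z=|\lambda(S)|^2+o_p(1)$, and the claim follows from \eqref{eq:vstab}.

For general errors, multiply the $\lambda_i$ by independent random signs, apply Theorem \ref{t:inv} to the cosine function, and average over the signs. This shows that $E[\prod_i\cos\{t\lambda_i(S)\xi_i\}\mid\G]$ differs by $o_p(1)$ under the true and the normal errors. Under both, $\max_i|\lambda_i(S)\xi_i|=o_p(1)$ by Markov's inequality, so the product equals $\exp(-t^2Z/2)+o_p(1)$. Therefore, under the true errors,
\[
E\{\exp(-t^2Z/2)\mid\G\}-\exp\{-t^2v(\beta^*)/2\}=o_p(1).
\]
Taking $t^2=2$ and $t^2=4$ shows that $e^{-Z}-e^{-v(\beta^*)}$ tends to zero in mean square. Since $v(\beta^*)=O_p(1)$, the claim follows. \hfill$\square$

\begin{thebibliography}{99}
\bibitem[Abadie and Imbens(2006)]{abadie2006} Abadie, A. and Imbens, G. W. (2006). Large sample properties of matching estimators for average treatment effects. \emph{Econometrica} 74, 235--267.
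\bibitem[Abadie and Imbens(2008)]{abadie2008} Abadie, A. and Imbens, G. W. (2008). On the failure of the bootstrap for matching estimators. \emph{Econometrica} 76, 1537--1557.
\bibitem[Abadie and Imbens(2016)]{abadie2016} Abadie, A. and Imbens, G. W. (2016). Matching on the estimated propensity score. \emph{Econometrica} 84, 781--807.
\bibitem[Andreou and Werker(2012)]{andreou2012} Andreou, E. and Werker, B. J. M. (2012). An alternative asymptotic analysis of residual-based statistics. \emph{Rev. Econ. Statist.} 94, 88--99.
\bibitem[Bally et al.(2018)]{bally2018} Bally, V., Caramellino, L. and Poly, G. (2018). Convergence in distribution norms in the CLT for non identical distributed random variables. \emph{Electron. J. Probab.} 23; arXiv:1606.01629.
\bibitem[Berg et al.(2016)]{berg2016} Berg, E., Kim, J. K. and Skinner, C. (2016). Imputation under informative sampling. \emph{J. Surv. Statist. Methodol.} 4, 436--462.
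\bibitem[Boucheron et al.(2013)]{boucheron2013} Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem[Cattaneo et al.(2019)]{cattaneo2019} Cattaneo, M. D., Jansson, M. and Ma, X. (2019). Two-step estimation and inference with possibly many included covariates. \emph{Rev. Econ. Stud.} 86, 1095--1122.
\bibitem[Chatterjee(2006)]{chatterjee2006} Chatterjee, S. (2006). A generalization of the Lindeberg principle. \emph{Ann. Probab.} 34, 2061--2076.
\bibitem[Chen and Shao(2000)]{chen2000} Chen, J. and Shao, J. (2000). Nearest neighbor imputation for survey data. \emph{J. Off. Statist.} 16, 113--131.
\bibitem[Chen and Han(2024)]{chenhan2024} Chen, S. and Han, F. (2024). Limit theorems of matching estimators with a fixed number of matches. arXiv:2411.05758.
\bibitem[Czerniawska et al.(2024)]{czerniawska2024} Czerniawska, A., Chlebicki, P., Chrostowski, {\L}. and Beresewicz, M. (2024). Data integration of non-probability and probability samples with deterministic predictive mean matching. arXiv:2403.13750.
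\bibitem[Dey and Terlov(2023)]{dey2023} Dey, P. S. and Terlov, G. (2023). Stein's method for conditional central limit theorem. \emph{Ann. Probab.} 51; arXiv:2109.09274.
\bibitem[He and Han(2024)]{he2024} He, Y. and Han, F. (2024). On propensity score matching with a diverging number of matches. \emph{Biometrika} 111; arXiv:2310.14142.
\bibitem[Little(1988)]{little1988} Little, R. J. A. (1988). Missing-data adjustments in large surveys. \emph{J. Bus. Econ. Statist.} 6, 287--296.
\bibitem[Liu et al.(2026)]{liu2026} Liu, Z., Li, P. and Wu, C. (2026). Bias and variance of nearest-neighbour mass imputation estimators for integrating probability and nonprobability samples. arXiv:2612.29607.
\bibitem[Lytova and Pastur(2009)]{lytova2009} Lytova, A. and Pastur, L. (2009). Central limit theorem for linear eigenvalue statistics of random matrices with independent entries. \emph{Ann. Probab.} 37, 1778--1840.
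\bibitem[Otsu and Rai(2017)]{otsu2017} Otsu, T. and Rai, Y. (2017). Bootstrap inference of matching estimators for average treatment effects. \emph{J. Amer. Statist. Assoc.} 112, 1720--1732.
\bibitem[Rubin(1986)]{rubin1986} Rubin, D. B. (1986). Statistical matching using file concatenation with adjusted weights and multiple imputations. \emph{J. Bus. Econ. Statist.} 4, 87--94.
\bibitem[Ulloa-P\'erez et al.(2024)]{ulloa2024} Ulloa-P\'erez, E., Carone, M. and Luedtke, A. (2024). Propensity score augmentation in matching-based estimation of causal effects. arXiv:2409.19230.
\bibitem[Vershynin(2018)]{vershynin2018} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\bibitem[Yang and Kim(2017)]{yang2017} Yang, S. and Kim, J. K. (2017). Predictive mean matching imputation in survey sampling. arXiv:1703.10256.
\bibitem[Yang and Kim(2020)]{yang2020} Yang, S. and Kim, J. K. (2020). Asymptotic theory and inference of predictive mean matching imputation using a superpopulation model framework. \emph{Scand. J. Statist.} 47, 839--861.
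\end{thebibliography}

\end{document}
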